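\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Cq}{C^*_{r,q}(W)}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\DeclareMathOperator{\Nor}{Nor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Central states and strong solidity]{Central states, boundaries of Coxeter groups and strong solidity of Hecke von Neumann algebras}
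\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a Coxeter group of finite rank and let $q$ be any tuple of positive Hecke parameters. We prove that the Hecke von Neumann algebra $\calN_q(W)$ and all its corners are strongly solid if and only if $W$ does not contain $\ZZ\times\FF_2$. This was known for right-angled $W$ and for $q=1$. More generally, for arbitrary $W$, the algebra generated by the normalizer of a diffuse amenable subalgebra either is amenable or intertwines into the Hecke von Neumann algebra of a product of two infinite special subgroups.

The proof uses neither the Akemann--Ostrand property nor a completely bounded approximation property. We show instead that the central states of a diffuse subalgebra on the regular part of the boundary of $W$ form a norm separable set, and we apply a fixed point theorem.
\end{abstract}

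\maketitle

\section{Introduction}

This paper uses the boundary of a Coxeter group to locate normalizers in its Hecke von Neumann algebras. Let $(W,S)$ be a Coxeter system with $S$ finite. Let $q=(q_s)_{s\in S}$ be a \emph{Hecke tuple}, so $q_s>0$ and $q_s=q_t$ for conjugate $s,t$. Put $p_s=q_s^{1/2}-q_s^{-1/2}$. The Hecke von Neumann algebra $\calN_q(W)$ is generated by the operators on $\ell_2(W)$ given by
\[
T_s\delta_w=\begin{cases}\delta_{sw}& |sw|>|w|,\\ \delta_{sw}+p_s\delta_w& |sw|<|w|,\end{cases}\qquad s\in S.
\]
For $q=1$ it is the group von Neumann algebra $\mathcal L(W)$.

Voiculescu \cite{Voi} proved that free group factors have no Cartan subalgebra. Ozawa and Popa \cite{OP} strengthened this to \emph{strong solidity}: the normalizer of every diffuse amenable subalgebra generates an amenable algebra. The usual route to this property combines the Akemann--Ostrand property AO$^+$ with the weak-$*$ completely bounded approximation property (W$^*$CBAP), see \cite{PV,Isono}.

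Klisse \cite{Klisse} obtained AO$^+$ for $\calN_q(W)$ when every generator has a finite centralizer. Borst, Caspers and Wasilewski \cite[Theorem 1.6]{BCW} obtained AO$^+$ and strong solidity for right-angled $W$, under the assumption that the elements of
\begin{equation}\label{Eqn=BCW}
\{r\in S:\ m_{r,s}=m_{r,t}=2\text{ and }m_{s,t}=\infty\text{ for some }s,t\in S\}
\end{equation}
commute. Here $m_{s,t}$ is the order of $st$. Borst and Caspers \cite{BC} then showed for right-angled $W$ that $\mathcal L(W)$ is strongly solid unless $W$ contains $\ZZ\times\FF_2$. This has been extended in two directions. Borst, Caspers and Chen \cite{BCC} classified strongly solid graph products, which settles the right-angled case for all $q$. Blufstein, Goldman and Oyakawa \cite{BGO} settled the case $q=1$ for all $W$, using biexactness and weak amenability.

Neither method applies to a general pair $(W,q)$. There is no graph product decomposition, and the W$^*$CBAP of $\calN_q(W)$ is itself posed as a problem in \cite[Section 9]{BCW}. Our main theorem removes all restrictions on the pair.

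\begin{theorem}\label{Thm=Main}
Let $(W,S)$ be a finite rank Coxeter system and let $q$ be a Hecke tuple. The following are equivalent:
\begin{enumerate}
\item $p\calN_q(W)p$ is strongly solid for every non-zero projection $p\in\calN_q(W)$.
\item $W$ has no subgroup isomorphic to $\ZZ\times\FF_2$.
\item There are no disjoint commuting subsets $J_1,J_2\subseteq S$ with $W_{J_1}$ infinite and $W_{J_2}$ non-amenable.
\end{enumerate}
\end{theorem}

Corners appear in (1) only because $\calN_q(W)$ may have minimal projections, see Remark \ref{Rmk=Corners}. The theorem gives strong solidity for all $q$ when $W$ is word hyperbolic, when no two distinct generators commute, and when $W$ has type $E_{10}$. To our knowledge it is new already for hyperbolic triangle groups with arbitrary $q$. We deduce it from the following theorem, which has no hypothesis on $W$. The symbol $\prec$ refers to Popa's intertwining-by-bimodules.

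\begin{theorem}\label{Thm=Dichotomy}
Let $(W,S)$ be a finite rank Coxeter system, let $q$ be a Hecke tuple and put $M=\calN_q(W)$. Let $A\subseteq pMp$ be a diffuse amenable von Neumann subalgebra and let $Q$ be generated by its normalizer in $pMp$. Then $Q$ is amenable, or
\[
Q\prec_M \calN_q(W_{J_1})\,\overline\otimes\,\calN_q(W_{J_2})
\]
for some disjoint commuting $J_1,J_2\subseteq S$ with $W_{J_1}$ infinite and $W_{J_2}$ non-amenable.
\end{theorem}

\vspace{0.3cm}

We neither use nor prove AO$^+$ and the W$^*$CBAP. Let $X$ be the combinatorial compactification of $W$. By \cite{Klisse} the Hecke algebra lies in the nuclear C$^*$-algebra $\fA=C(X)\rtimes W$. For $A\subseteq pMp$ let $K(A)$ be the set of $A$-central positive functionals on $\fA$ that extend the trace cut down by $p$. We single out a set $\Xr\subseteq X$ of \emph{regular} points, near which $W$ behaves like a hyperbolic group. An infinite subgroup of a hyperbolic group preserves very few measures on the Gromov boundary, since they all live on two points. Our key result is a non-commutative substitute for this fact.

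\begin{theorem}\label{Thm=Separable}
Let $A\subseteq p\calN_q(W)p$ be diffuse. The functionals in $K(A)$ that are concentrated on $\Xr$ form a norm separable set.
\end{theorem}

If $A$ is amenable then $K(A)\neq\emptyset$. If moreover all its elements are concentrated on $\Xr$, then separability forces the normalizer of $A$ to fix one of them, and $Q$ is amenable because $\fA$ is nuclear. Otherwise $A$ intertwines into the algebra of a special subgroup, where its normalizer can be controlled directly.

Central states on boundary crossed products were used by Boutonnet and Carderi \cite{BoCa} to prove maximal amenability, and we work in a corner of the bidual as in \cite{DKP}. Our main estimate, Proposition \ref{Prop=Product}, is inspired by the use of Cotlar's identity on free groups by Mei and Ricard \cite{MR}. The fixed point theorem goes back to Namioka \cite{Nam}.

\vspace{0.3cm}

\noindent{\bf Structure of the paper.} After the preliminaries in Section \ref{Sect=Prelim}, we describe the regular points in Section \ref{Sect=Regular}. Section \ref{Sect=Coefficients} estimates coefficients of representations of $\fA$. Theorem \ref{Thm=Separable} is proved in Section \ref{Sect=Central}, and Theorems \ref{Thm=Main} and \ref{Thm=Dichotomy} in Section \ref{Sect=Application}. Section \ref{Sect=Problems} states two questions.

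\section{Preliminaries}\label{Sect=Prelim}

Inner products are linear in the first variable. `Almost all' means all but finitely many.

\subsection{Von Neumann algebras}
We refer to \cite{BO} for nuclearity and for amenability, which for von Neumann algebras is the same as injectivity. Let $(M,\tau)$ be a finite von Neumann algebra with separable predual. A subalgebra $A\subseteq pMp$ has unit $p$, and $\Nor(A)$ is the group of unitaries $u\in pMp$ with $uAu^*=A$.

For $N\subseteq M$ we write $A\prec_MN$ if there are a projection $f\in M_n(N)$, a normal unital $*$-homomorphism $\theta:A\to fM_n(N)f$ and a non-zero partial isometry $v\in pM_{1,n}(M)f$ with $av=v\theta(a)$ for all $a\in A$. By \cite{Popa} this fails if and only if there are unitaries $u_k\in A$ with
\begin{equation}\label{Eqn=Popa}
\|\mathbb E_N(au_kb)\|_2\to0,\qquad a,b\in M.
\end{equation}
If it fails for each of $N_1,\dots,N_l$, then one sequence works for all of them. To see this, apply the criterion to $N_1\oplus\dots\oplus N_l\subseteq M_l(M)$.

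\subsection{Coxeter groups and their compactification}
Fix a finite rank Coxeter system $(W,S)$ with set of reflections $R$. Let $B$ be the Tits form and let $\alpha_r$ be the positive root of $r\in R$. For $w\in W$ put
\[
N(w)=\{r\in R:|rw|<|w|\}=\{r\in R:w^{-1}\alpha_r<0\}.
\]
We embed $W$ in $\{0,1\}^R$ by $w\mapsto N(w)$ and let $X$ be the closure. The set of reflections corresponding to $z\in X$ is denoted by $N(z)$. Left translation extends to $X$ by
\[
N(gz)=N(g)\,\triangle\, gN(z)g^{-1}.
\]

The \emph{half-space} $H_r=\{z\in X:r\in N(z)\}$ is clopen. We say that $r$ \emph{separates} two points if exactly one of them is in $H_r$, and that $r$ \emph{cuts} a set if it separates two of its points. Two reflections \emph{cross} if their half-spaces divide $X$ into four non-empty parts. A \emph{chain} is a sequence of reflections with strictly decreasing half-spaces. Note that $H_t\subseteq H_r$ implies $r\in N(t)$, so a half-space lies in only finitely many others.

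For $I\subseteq S$ let $W_I=\langle I\rangle$, and let $I^\perp$ consist of the elements of $S\setminus I$ that commute with $I$. The $W_I$ are the \emph{special} subgroups and their conjugates are the \emph{parabolic} subgroups. We call $I$ \emph{spherical} if $W_I$ is finite, and \emph{essential} if no irreducible component of $I$ is spherical. If every component is spherical or affine then $W_I$ is virtually abelian, and otherwise it contains $\FF_2$ \cite[Proposition 17.2.1]{Davis}. We use the following facts. Those without a reference are standard, see \cite{BB,Davis}.

\begin{enumerate}
\item[(C1)] We have $|N(v)\triangle N(w)|=|v^{-1}w|$. If $r$ separates $v$ from $w$ then $|v^{-1}rw|<|v^{-1}w|$, and otherwise $|v^{-1}rw|>|v^{-1}w|$. A subgroup $G$ generated by reflections is a Coxeter group with set of reflections $G\cap R$, and each right coset of $G$ has exactly one element $w$ with $N(w)\cap G=\emptyset$ \cite{Dyer}.

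\item[(C2)] Distinct $r,t\in R$ cross if and only if $rt$ has finite order, and $B(\alpha_r,\alpha_t)$ takes finitely many values on such pairs. If $H_t\subsetneq H_r$ then $B(\alpha_r,\alpha_t)\ge1$ \cite{BH}. If $s\in S\setminus\{r\}$ and $B(\alpha_r,\alpha_s)>0$ then $|srs|<|r|$.

\item[(C3)] Families of pairwise crossing reflections have bounded size \cite{NR}. Two elements of $N(z)$ either cross or have nested half-spaces. So by Ramsey's theorem every infinite subset of $N(z)$ contains an infinite chain.

\item[(C4)] The set $R_m$ of those $r$ for which $H_r$ lies in at most $m$ other half-spaces is finite \cite{Fu}.

\item[(C5)] Parabolic subgroups are closed under intersection, and strictly monotone sequences of them have bounded length. If $I$ is essential, then $W_I$ has centralizer $W_{I^\perp}$ and normalizer $W_{I\cup I^\perp}$ (Deodhar and Krammer, see \cite[Lemma 2.1]{CM}).

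\item[(C6)] There is a constant $n_0$ with the following property. Let $r_0,\dots,r_k$ and $t_0,\dots,t_l$ be chains with $k,l>2n_0$ such that every $r_i$ crosses every $t_j$. Then the smallest parabolic subgroup containing the $r_i$ is irreducible affine or commutes with $t_{n_0},\dots,t_{l-n_0}$. This is contained in the Grid Lemma of Caprace and Przytycki \cite[Lemma 2.8]{CM}.

\item[(C7)] We have $N(w)\subseteq W_I$ for $w\in W_I$. If $w$ is the shortest element of $W_IwW_I$, then $W_I\cap wW_Iw^{-1}=W_{I\cap wIw^{-1}}$, and every element of this double coset is a product $awb$ with $a,b\in W_I$ in which the lengths add.
\end{enumerate}

\subsection{Hecke algebras and the boundary algebra}
Fix a Hecke tuple $q$. For a reduced expression $w=s_1\cdots s_n$ put $T_w=T_{s_1}\cdots T_{s_n}$. Then $T_w\delta_e=\delta_w$ and $T_w^*=T_{w^{-1}}$. The $T_w$ span the Hecke algebra $\CC_q[W]$, with norm closure $\Cq$ and strong closure $M=\calN_q(W)$. We write $\hat x=x\delta_e$, so that the trace is $\tau(x)=\langle\hat x,\delta_e\rangle$. The $T_s$ with $s\in I$ generate $M_I\cong\calN_q(W_I)$. The conditional expectation $\mathbb E_I$ onto $M_I$ kills $T_w$ for $w\notin W_I$. If $I$ and $J$ are disjoint and commute, then $M_{I\cup J}=M_I\,\overline\otimes\,M_J$.

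\begin{theorem}[Theorem 6.2 of \cite{CKL}]\label{Thm=CKL}
For irreducible $I$, the algebra $M_I$ is amenable if and only if $I$ is spherical or affine.
\end{theorem}

Let $C(X)\subseteq\ell_\infty(W)$ act on $\ell_2(W)$ by multiplication and let $\lambda$ be the left regular representation. Let $\fA_0$ be the $*$-algebra spanned by the operators $1_E\lambda_g$ with $E\subseteq X$ clopen and $g\in W$. Let $\fA$ be its norm closure. Then $\fA\cong C(X)\rtimes_rW$, and the action of $W$ on $X$ is amenable \cite[Theorem 0.2 and Section 4]{Klisse}, see also \cite{Lec}. So $\fA$ is nuclear and equals the full crossed product. With $\chi_r=1_{H_r}$ we have
\begin{equation}\label{Eqn=Ts}
T_s=\lambda_s+p_s\chi_s,
\end{equation}
and hence $\CC_q[W]\subseteq\fA_0$. A Borel set $E\subseteq X$ defines a projection $1_E$ in $\fA^{**}$ and in every representation of $\fA$. This projection is central if $E$ is $W$-invariant.

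\section{Regular points of the boundary}\label{Sect=Regular}

In this section we attach a parabolic subgroup to each point of $X$ and use it to define regular points. The aim is Proposition \ref{Prop=Classes}, which describes the points that are asymptotic to a regular point. Related decompositions of the boundary appear in \cite{CL,LT}.

\subsection{The Gromov product}
For $y,z\in X$ put $(y|z)=|N(y)\cap N(z)|$, and write $y\sim z$ if $(y|z)=\infty$. On $W$ we have
\begin{equation}\label{Eqn=Gromov}
2(v|w)=|v|+|w|-|v^{-1}w|.
\end{equation}

\begin{lemma}\label{Lem=Gromov}
Let $y,z\in X$, $g,v,w\in W$ and $r\in R$.
\begin{enumerate}
\item If $(y|z)\le m$ then $N(y)\cap N(z)\subseteq R_m$. Moreover, $(y|z)\le m$ if and only if $|N(y)\cap N(z)\cap R_m|\le m$. In particular $(\cdot|\cdot):X\times X\to[0,\infty]$ is continuous.
\item We have $(gy|gz)\le(y|z)+|g|$, $\ (wg|z)\le(w|z)+|g|$ and $(g|gz)+(g^{-1}|z)=|g|$.
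\item If $r$ separates $y$ from $z$ then $(y|rz)\ge(y|z)-|r|$. If $r\in N(v)\cap N(w)$ then $(v|rw)<(v|w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $N(y)\cap N(z)$ is closed under passing to reflections with a larger half-space. If it has at most $m$ elements, then they lie in $R_m$. If it has more, then it has a subset of size $m+1$ with the same closure property, and this subset lies in $R_m$. With (C4) this proves (1). For points of $W$ the other statements follow from \eqref{Eqn=Gromov} and (C1), and they extend to $X$ by continuity.
\end{proof}

So $\sim$ is closed and $W$-invariant. We call two sets $E,F\subseteq X$ \emph{apart} if $(\cdot|\cdot)$ is bounded on $E\times F$. By (1), two compact sets with no related pair of points have clopen neighbourhoods that are apart.

\subsection{The parabolic subgroup of a point}
For $\Sigma\subseteq R$ let $P(\Sigma)$ be the smallest parabolic subgroup that contains almost all elements of $\Sigma$. It exists by (C5). Put $P(z)=P(N(z))$. Then $P(gz)=gP(z)g^{-1}$. The group $P(z)$ is trivial if and only if $(z|z)<\infty$, which by continuity means that $z\in W$.

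\begin{lemma}\label{Lem=Parabolic}
Let $\Sigma\subseteq N(z)$ be infinite with $P(\Sigma)=W_I$. Then $I$ is non-empty and essential, and $N(z)\subseteq W_{I\cup I^\perp}$.
\end{lemma}
\begin{proof}
Every reflection of $W_I$ lies in one irreducible factor. So $I$ is essential by minimality, and it is non-empty as $\Sigma$ is infinite.

Let $r\in N(z)\setminus W_I$. For $w\in W_I$ we may replace $z$, $r$ and $\Sigma$ by $wz$, $wrw^{-1}$ and $w\Sigma w^{-1}\setminus N(w)$. We may thus assume that $r$ is shortest among its $W_I$-conjugates. By (C2) the functional $\varphi=-B(\alpha_r,\cdot)$ is then non-negative on the positive roots of $W_I$. Among the roots of $W_I$ it vanishes exactly on those of $W_{I'}$, where $I'=\{s\in I:\varphi(\alpha_s)=0\}$. If $I'=I$ then $r$ centralizes $W_I$ and we are done by (C5).

Suppose that $I'\ne I$. Then infinitely many $t\in\Sigma$ lie in $W_I\setminus W_{I'}$. The four points $e,t,r,z$ show that such a $t$ crosses $r$ unless $t\in N(r)$. So by (C2) and (C3) we find two of them, $t$ and $t'$, with $H_{t'}\subsetneq H_t$ and $\varphi(\alpha_t)=\varphi(\alpha_{t'})>0$. Put $\beta=-\alpha_t$, $\beta'=\alpha_{t'}$ and $\mu=-B(\beta,\beta')\ge1$. The roots $\beta,\ t\beta',\ tt'\beta,\ \dots$ of $W_I$ are
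\[
\beta_n=c_{n+1}\beta+c_n\beta',\qquad\text{where } c_0=0,\quad c_1=1,\quad c_{n+1}=2\mu c_n-c_{n-1}.
\]
The $c_n$ increase strictly. Hence the $\beta_n$ are distinct and $\varphi(\beta_n)<0$, so they are negative roots. Take $g\in W$ in $H_t\setminus H_{t'}$. Then $g^{-1}\beta$ and $g^{-1}\beta'$ are positive, and so are all $g^{-1}\beta_n$. But $g^{-1}$ changes the sign of only finitely many roots, which is a contradiction.
\end{proof}

\begin{definition}
A point $z\in X$ is \emph{regular} if $P(z)$ is conjugate to some $W_I$, where $I$ is irreducible, neither spherical nor affine, and $I^\perp$ is spherical. The set of regular points is $\Xr$. A subset of $S$ is \emph{wide} if it has an affine component or at least two non-spherical components.
\end{definition}

Put $X_I=\{z:P(z)=W_I\}$. There are countably many parabolic subgroups, so $X_I$ and $\Xr$ are Borel. By Lemma \ref{Lem=Parabolic}, the complement of $\Xr$ is covered by $W$ and the sets $WX_I$ with $I$ non-empty and essential and $I\cup I^\perp$ wide.

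\begin{proposition}\label{Prop=Classes}
Let $z$ be regular and put $[z]=\{y\in X:y\sim z\}$. Every $y\in[z]$ is regular and satisfies $[y]=[z]$. The reflections that cut $[z]$ generate a finite group $G_z$ which contains no other reflections, and $[z]=G_zz$.
\end{proposition}
\begin{proof}
\emph{Step 1: $P(\Sigma)=P(z)$ for every infinite $\Sigma\subseteq N(z)$.} After translating $z$ and discarding a finite part of $\Sigma$ we may assume that $P(\Sigma)=W_I$. Lemma \ref{Lem=Parabolic} gives $W_I\subseteq P(z)\subseteq W_I\times W_{I^\perp}$. Each Coxeter generator of $P(z)$ lies in one of the two factors. As $P(z)$ is irreducible and $I\neq\emptyset$, they all lie in $W_I$.

\emph{Step 2: if $y\sim z$ then $N(y)\triangle N(z)$ is finite.} Otherwise (C3) gives infinite chains $(r_i)$ in $N(y)\cap N(z)$ and $(t_j)$ in $N(y)\triangle N(z)$. The points $e,y,z,t_j$ show that $r_i$ crosses $t_j$ unless $r_i\in N(t_j)$. After discarding finitely many $r_i$, they all lie in $P(z)$ and cross $t_0,\dots,t_{2n_0+1}$. By Step 1 and (C5), $P(z)$ is the smallest parabolic subgroup containing $r_0,\dots,r_k$ when $k$ is large. By (C6) it is affine or commutes with the infinite group $\langle t_{n_0},t_{n_0+1}\rangle$. Both contradict regularity, the latter by (C5).

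So $[z]$ consists of the $y$ for which $N(y)\triangle N(z)$ is finite. This proves the first assertion.

\emph{Step 3: the group $G_z$.} If $r$ separates $y,y'\in[z]$, then $ry'\sim y$ by Lemma \ref{Lem=Gromov}(3), and so $r[z]=[ry']=[z]$. Thus $G_z$ preserves $[z]$. Every reflection $r\in G_z$ cuts $[z]$, as it separates $z$ from $rz$.

Suppose that $G_z$ is infinite. Then it has infinitely many reflections, and by (C2) and (C3) two of them generate an infinite dihedral group. The reflections of this group bound a strictly decreasing sequence $(E_i)_{i\in\ZZ}$ of half-spaces and complements of half-spaces. Each of these reflections cuts the compact set $[z]$. So $[z]$ has a point in all $E_i$ and a point in none of them, which contradicts Step 2.

Hence $G_z$ is finite. By (C1) and density of $W$, the $G_z$-translates of the clopen set $D=\{y:N(y)\cap G_z=\emptyset\}$ partition $X$. No reflection cuts $D\cap[z]$, so this set is a single point and $[z]=G_zz$.
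\end{proof}

\section{Coefficients of representations of the boundary algebra}\label{Sect=Coefficients}

Here we compare $T_h$ with $\lambda_h$ away from $h^{-1}$. This gives square summability of certain coefficients, and from it our main estimate. For $h\in W$ and $m\geq0$ put
\[
Z_m(h)=\{z\in X:(h^{-1}|z)\le m\}.
\]
By Lemma \ref{Lem=Gromov}(1) this set is clopen and depends only on $m$ and $N(h^{-1})\cap R_m$.

Fix for every $h$ a reduced expression $s_1\cdots s_n$, and put $r_i=s_n\cdots s_{i+1}s_is_{i+1}\cdots s_n$. Then $N(h^{-1})=\{r_1,\dots,r_n\}$. Write $T_s=\lambda_s(1+p_s\lambda_s\chi_s)$ and move the factors $\lambda_{s_i}$ to the left. This gives the expansion of $T_h$ over folded galleries,
\begin{equation}\label{Eqn=Folding}
T_h=\lambda_h\,(1+p_{s_1}\lambda_{r_1}\chi_{r_1})\cdots(1+p_{s_n}\lambda_{r_n}\chi_{r_n}).
\end{equation}
Let $c_{m,h}\in\fA_0$ be the product, in the same order, of the factors $1+p_{s_i}\lambda_{r_i}\chi_{r_i}$ with $r_i\in R_m$.

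\begin{lemma}\label{Lem=Folding}
For fixed $m$, the $c_{m,h}$ form a finite set of invertible elements of $\fA_0$. With $Z=Z_m(h)$ we have
\[
c_{m,h}^{\pm1}1_Z=1_Zc_{m,h}^{\pm1}1_Z,\qquad T_h1_Z=\lambda_hc_{m,h}1_Z,\qquad \lambda_h1_Z=T_hc_{m,h}^{-1}1_Z.
\]
If $|h|>2m$ then $1_{Z_m(h^{-1})}T_h1_{Z_m(h)}=0$.
\end{lemma}
\begin{proof}
Finiteness follows from (C4). As $(\lambda_r\chi_r)^2=0$, the inverse of $1+p_s\lambda_r\chi_r$ is $1-p_s\lambda_r\chi_r$. Let $r\in N(h^{-1})$. The operator $\lambda_r\chi_r$ preserves $\ell_2(W\cap Z)$ by Lemma \ref{Lem=Gromov}(3). By Lemma \ref{Lem=Gromov}(1) it vanishes on this space unless $r\in R_m$. Now \eqref{Eqn=Folding} gives the three identities. In particular $T_h1_Z=1_{hZ}T_h1_Z$. By Lemma \ref{Lem=Gromov}(2) we have $(h|\cdot)\ge|h|-m$ on $hZ$, which gives the last claim.
\end{proof}

A vector $\Omega$ in a representation of $\fA$ is \emph{subtracial} if $\|x\Omega\|\le\|x\|_2$ for all $x\in\CC_q[W]$. Equivalently, $\delta_w\mapsto T_w\Omega$ extends to a contraction $V_\Omega$ defined on $\ell_2(W)$. For example, $\hat x\in\ell_2(W)$ is subtracial if $x\in M$ and $\|x\|\le1$.

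\begin{lemma}\label{Lem=Summable}
Let $b\in\fA_0$ and $m\ge0$. There is a constant $C$ such that, in every representation of $\fA$, for every subtracial $\Omega$ and every vector $\eta$,
\[
\sum_{h\in W}|\langle\lambda_h1_{Z_m(h)}\eta,b\Omega\rangle|^2\le C\|\eta\|^2.
\]
The same holds with $T_h$ in place of $\lambda_h$.
\end{lemma}
\begin{proof}
We may assume that $b^*=f\lambda_g$, where $f$ is a polynomial in finitely many $\chi_r$. Then
\[
b^*\lambda_h1_{Z_m(h)}=\lambda_{gh}f_h,\qquad\text{where } f_h(z)=f(ghz)1_{Z_m(h)}(z).
\]
We claim that there are only finitely many functions $f_h$. The function $z\mapsto\chi_r(ghz)$ equals $\chi_t$ or $1-\chi_t$ with $t=(gh)^{-1}r(gh)$. This reflection separates $h^{-1}g^{-1}$ from $h^{-1}g^{-1}r$, so $t\in N(w)$ for one of these two elements $w$. On $Z_m(h)$ we have $(w|\cdot)\le m+|g|+|r|$. Thus either $\chi_t$ vanishes on $Z_m(h)$ or $t\in R_{m+|g|+|r|}$. As there are finitely many sets $Z_m(h)$, the claim follows.

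We have $Z_m(h)\subseteq Z_{m+|g|}(gh)$. So Lemma \ref{Lem=Folding} gives $\lambda_{gh}f_h=T_{gh}d_h$, where $d_h=c_{m+|g|,gh}^{-1}f_h$ lies in a finite set $\mathcal D\subseteq\fA_0$. The sum is therefore at most
\[
\sum_{d\in\mathcal D}\sum_{h\in W}|\langle d\eta,T_{gh}^*\Omega\rangle|^2=\sum_{d\in\mathcal D}\|V_\Omega^*d\eta\|^2\le\sum_{d\in\mathcal D}\|d\|^2\|\eta\|^2.
\]
For the last statement write $T_h1_{Z_m(h)}=\lambda_h1_{Z_m(h)}\cdot c_{m,h}1_{Z_m(h)}$, and note that the second factor ranges over a finite set.
\end{proof}

An element of $\fA_0$ need not preserve bounded vectors. So in the next proposition we have only $L_2$-bounds on $v$ and $\eta$. Their product can still be estimated, because their supports are far from each other.

\begin{proposition}\label{Prop=Product}
Let $E,F,U\subseteq X$ be clopen, with $F$ apart from $U$ and $E$ apart from $X\setminus U$. Let $b_1,b_2\in\fA_0$. There is a constant $C$ with the following property. Let $x\in\CC_q[W]$ with $\|x\|\le1$ and let $\Omega$ be subtracial. Define $v\in\CC_q[W]$ and $\eta$ by
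\[
\hat v=1_Fb_1\hat x,\qquad\eta=1_Eb_2\Omega.
\]
Then $\|v^*\eta\|\le C$.
\end{proposition}
\begin{proof}
Let $n$ bound $(\cdot|\cdot)$ on $F\times U$ and on $E\times(X\setminus U)$. Put $\gamma_1(h)=\langle T_h\hat v,\hat v\rangle$ and $\gamma_2(h)=\langle T_h\eta,\eta\rangle$. Then $\gamma_i(h^{-1})=\overline{\gamma_i(h)}$ and $vv^*=\sum_h\overline{\gamma_1(h)}T_h$. Hence
\[
\|v^*\eta\|^2=\sum_{h\in W}\overline{\gamma_1(h)}\gamma_2(h).
\]
The finitely many terms with $|h|\le2n$ are bounded independently of $x$ and $\Omega$.

If $h^{-1}\in U$ then $F\subseteq Z_n(h)$, and if $h^{-1}\notin U$ then $E\subseteq Z_n(h)$. Let $|h|>2n$. By the last part of Lemma \ref{Lem=Folding}, $\gamma_1(h)=0$ if both $h$ and $h^{-1}$ lie in $U$, and $\gamma_2(h)=0$ if neither does.

It remains to sum over the set $\Theta$ of those $h$ for which exactly one of $h,h^{-1}$ lies in $U$. Lemma \ref{Lem=Summable} bounds the $\ell_2$-norm of $\gamma_1$ on $\{h:h^{-1}\in U\}$ and that of $\gamma_2$ on $\{h:h^{-1}\notin U\}$. By the symmetry $h\mapsto h^{-1}$ it bounds both norms on $\Theta$. The Cauchy--Schwarz inequality finishes the proof.
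\end{proof}

\section{Central states on the boundary algebra}\label{Sect=Central}

This section proves Theorem \ref{Thm=Separable} and derives from it a criterion for amenability of normalizers. We fix a non-zero projection $p\in M$ and a diffuse subalgebra $A\subseteq pMp$.

\subsection{The set $K(A)$}
We identify $M$ with the direct summand of $\Cq^{**}\subseteq\fA^{**}$ that corresponds to the representation on $\ell_2(W)$, and denote its unit by $1_M$. An element $x\in\Cq$ thus corresponds to $x1_M\in M$. Functionals on $\fA$ are extended normally to $\fA^{**}$.

Let $K_0$ be the weak-$*$ compact convex set of positive functionals $\omega$ on $\fA$ with $\omega(x)=\tau(px)$ for $x\in\Cq$. Such an $\omega$ satisfies
\begin{equation}\label{Eqn=K0}
\omega(1-p)=0,\qquad\omega(x)=\tau(px)\quad\text{for }x\in M.
\end{equation}
The unitaries of $pMp$ act on $K_0$ by the affine isometries $u\cdot\omega=\omega(u^*\,\cdot\,u)$. We let $K(A)$ be the set of points fixed by all unitaries of $A$. It is invariant under $\Nor(A)$. We say that $\omega$ is \emph{concentrated on} $\Xr$ if $\omega(1_{X\setminus\Xr})=0$.

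\begin{lemma}\label{Lem=KA}
Each unitary of $pMp$ acts weak-$*$ continuously on $K_0$, so $K(A)$ is weak-$*$ compact. If $A$ is amenable then $K(A)\ne\emptyset$.
\end{lemma}
\begin{proof}
Let $\psi$ be a positive functional on $\fA^{**}$, not necessarily normal, that satisfies \eqref{Eqn=K0}. For a unitary $u\in pMp$ and a contraction $x\in\Cq$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Eqn=CS}
|\psi(u^*bu)-\psi(x^*bx)|\le2\|b\|\,\|u-x\|_2,\qquad b\in\fA.
\end{equation}
By Kaplansky's theorem, $\omega\mapsto\omega(u^*bu)$ is thus a uniform limit of continuous functions on $K_0$.

If $A$ is amenable, then $\mathbb E_A:pMp\to A$ extends to a conditional expectation $\Phi:p\fA^{**}p\to A$. The functional $\psi=\tau\circ\Phi(p\,\cdot\,p)$ is $A$-central and satisfies \eqref{Eqn=K0}. Let $\omega=\psi|_{\fA}\in K_0$. Applying \eqref{Eqn=CS} to both $\psi$ and $\omega$ gives $\omega(u^*bu)=\psi(u^*bu)=\omega(b)$ for $b\in\fA$ and unitaries $u\in A$.
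\end{proof}

Let $\calH$ be the Hilbert space of the standard form of $\fA^{**}$. It is an $\fA^{**}$ bimodule. For $\omega\in K(A)$ let $\omega^{1/2}$ be the unique vector in the positive cone that represents $\omega$. It is subtracial and satisfies $p\omega^{1/2}=\omega^{1/2}=\omega^{1/2}p$. By uniqueness, $u\omega^{1/2}=\omega^{1/2}u$ for all unitaries $u\in A$.

\begin{proposition}\label{Prop=Singular}
Suppose that $A\not\prec_MM_J$ for every wide $J\subseteq S$. Then every $\omega\in K(A)$ is concentrated on $\Xr$.
\end{proposition}
\begin{proof}
It suffices to show that $\omega(1_{WZ})=0$ in two cases. In the first, $Z=\{e\}$ and we put $J=\emptyset$. In the second, $Z=X_I$ with $I$ non-empty and essential and $J=I\cup I^\perp$ wide. In both cases $Z$ is $W_J$-invariant, $gZ\cap Z=\emptyset$ for $g\notin W_J$, and $N(z)\subseteq W_J$ for $z\in Z$. In the second case this is (C5) and Lemma \ref{Lem=Parabolic}. Also $A\not\prec_MM_J$, in the first case because $A$ is diffuse.

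By \eqref{Eqn=Ts}, $1_Z$ commutes with $T_s$ for $s\in J$. Let $W^J$ be the set of $w$ that are shortest in $wW_J$. For such $w$ we have $N(w^{-1})\cap W_J=\emptyset$, so $T_w1_Z=\lambda_w1_Z$ by \eqref{Eqn=Folding}. It follows that
\begin{equation}\label{Eqn=Jones}
1_Zx1_Z=\mathbb E_J(x)1_Z=1_Z\mathbb E_J(x),\qquad x\in\Cq.
\end{equation}
For $\eta\in1_M\calH$, the functional $x\mapsto\langle x1_Z\eta,1_Z\eta\rangle=\langle\mathbb E_J(x)\eta,1_Z\eta\rangle$ on $\Cq$ extends normally to $M$. Hence $1_Z\eta\in1_M\calH$. So $1_Z$ commutes with $1_M$, and \eqref{Eqn=Jones} holds for $x\in M$ as well.

Put $\Omega=\omega^{1/2}$ and take unitaries $u_k\in A$ as in \eqref{Eqn=Popa} for $N=M_J$. For $w\in W^J$,
\[
\|1_{wZ}\Omega\|=\|1_{wZ}u_k\Omega\|=\Big\|\sum_{w'\in W^J}1_ZT_w^*u_k1_{w'Z}\Omega\Big\|.
\]
The series converges uniformly in $k$, since $1_ZT_w^*u_k$ is a contraction. As $1_{w'Z}=T_{w'}1_ZT_{w'}^*$, its terms are $\mathbb E_J(T_w^*u_kT_{w'})1_ZT_{w'}^*\Omega$, and each of them tends to $0$. So $1_{wZ}\Omega=0$ for all $w\in W^J$.
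\end{proof}

\subsection{Local maps}
Let $\calK$ and $H$ be representations of $\fA$. We call a bounded map $Y:\calK\to H$ \emph{local} if all $z\in\Xr$ and $y\in X$ with $y\not\sim z$ have clopen neighbourhoods $E\ni z$ and $F\ni y$ such that $1_EY1_F=0$. We show that a local map which intertwines the Hecke algebra produces an intertwiner for all of $\fA$, once $\calK$ is enlarged.

For a finite reflection subgroup $G\subseteq W$ put
\[
\Lambda_G=\{g\in W:gGg^{-1}=G,\ N(g)\cap G=\emptyset\}.
\]
This is a group. The centralizer $\Lambda_G^0$ of $G$ in $\Lambda_G$ has finite index. Put
\[
\widetilde\calK=\bigoplus_G\calK\otimes\ell_2(W/\Lambda^0_G),
\]
where $C(X)$ acts on the first leg and $W$ acts diagonally. This is a representation of $\fA$. It contains $\calK$, as the summand for the trivial group, and it is separable if $\calK$ is.

\begin{lemma}\label{Lem=Local}
Suppose that $H=1_{\Xr}H$ and that $H$ is disjoint from $\widetilde\calK$. If $Y:\calK\to H$ is local and intertwines $\CC_q[W]$, then $Y=0$.
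\end{lemma}
\begin{proof}
Let $E\subseteq\Xr$ and $F\subseteq X$ be Borel sets with no related pair of points. Then $1_EY1_F=0$. For compact sets this follows by covering $E\times F$ with finitely many rectangles from the definition of locality and refining them to a partition. The general case follows by inner regularity. Call $E\subseteq\Xr$ \emph{saturated} if it is a union of classes $[z]$. We conclude that $Y$ intertwines $1_E$ for every saturated Borel set $E$.

The countably many sets $X(G)=\{z\in\Xr:G_z=G\}$ are saturated and partition $\Xr$. They are Borel, because a reflection $r$ lies in $G_z$ if and only if $rz\sim z$. Also $gX(G)=X(gGg^{-1})$. If $s\in S\setminus G$, then $H_s\cap X(G)$ is saturated by Proposition \ref{Prop=Classes}. Hence $Y$ intertwines
\[
\lambda_s1_{X(G)}=T_s1_{X(G)}-p_s1_{H_s\cap X(G)}.
\]
Applying this along a reduced expression, we see that $Y$ intertwines $\lambda_g1_{X(G)}$ whenever $N(g^{-1})\cap G=\emptyset$. In particular this holds for $g\in\Lambda_G$.

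Suppose that $Y\neq0$, and choose $G$ with $Y1_{X(G)}=1_{X(G)}Y\ne0$. The $G$-translates of $D=\{z\in X(G):N(z)\cap G=\emptyset\}$ partition $X(G)$. So there are $g_1,g_2\in G$ with
\[
Y_0=1_D\lambda_{g_1}Y\lambda_{g_2}1_D\ne0.
\]
Every Borel set $E\subseteq D$ is the intersection of $D$ with the saturated $G$-invariant set $GE$. Hence $Y_0$ intertwines $C(X)$. Further, $gD=D$ for $g\in\Lambda_G$, and $gD\cap D=\emptyset$ for all other $g\in W$. For $g\in\Lambda_G^0$ the unitary $\lambda_g$ commutes with $1_D$, $\lambda_{g_1}$ and $\lambda_{g_2}$, so $Y_0$ intertwines $\lambda_g$. We may therefore define
\[
H\to\calK\otimes\ell_2(W/\Lambda_G^0):\quad\eta\mapsto\sum_{g\Lambda_G^0}\lambda_gY_0^*\lambda_g^*\eta\otimes\delta_{g\Lambda_G^0}.
\]
This map is bounded, since $\sum_{g\Lambda_G^0}\|1_{gD}\eta\|^2\le[\Lambda_G:\Lambda_G^0]\|\eta\|^2$. It is non-zero and intertwines both $C(X)$ and $W$. This contradicts disjointness.
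\end{proof}

\subsection{Separability}

\begin{proof}[Proof of Theorem \ref{Thm=Separable}]
\emph{Step 1: a separable representation.} As $A$ is diffuse, it contains unitaries $u_k\to0$ weakly. Choose contractions $x_k\in\CC_q[W]$ with $\|x_k-u_k\|_2\to0$. Fix a free ultrafilter $\calU$ on $\mathbb N$, and consider the vector $\kappa=(\hat x_k)_k$ in the Hilbert space ultrapower $\ell_2(W)^\calU$. Let $\calK$ be the smallest closed subspace that contains $\kappa$ and is invariant under the following maps, applied coordinatewise:
\begin{itemize}
\item the elements of $\fA$;
\item the conjugation $\hat x\mapsto\widehat{x^*}$ and the right translations $\delta_h\mapsto\delta_{hw}$;
\item the countably many projections onto the spaces $\ell_2(\{h:c_{m,h}=c\})$.
\end{itemize}
Then $\calK$ is a separable representation of $\fA$. Let $e_0\in\fA^{**}$ be the central support of $\widetilde\calK$. The algebra $e_0\fA^{**}$ has separable predual. So it suffices to prove that $\omega(1-e_0)=0$ for every $\omega\in K(A)$ that is concentrated on $\Xr$.

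Put $\Omega=(1-e_0)\omega^{1/2}$ and $H=\overline{\fA\Omega}\subseteq\calH$. Then $H=1_{\Xr}H$, and $H$ is disjoint from $\widetilde\calK$. Put $\Omega_k=\Omega u_k^*$. We have
\begin{equation}\label{Eqn=Omegak}
\|b\Omega_k\|\le\|b\Omega\|,\qquad b\in\fA^{**},
\end{equation}
so every $\Omega_k$ is subtracial. Define a contraction $Y:\calK\to H$ that vanishes on $(\fA\kappa)^\perp$ and is given on $\overline{\fA\kappa}$ by
\[
\langle Y(\xi_k)_k,\eta\rangle=\lim_{k\to\calU}\langle V_{\Omega_k}\xi_k,\eta\rangle,\qquad\eta\in H.
\]
It intertwines $\CC_q[W]$. Since $u_k\Omega_k=\Omega$ and $\|x_k-u_k\|_2\to0$, we have $Y\kappa=\Omega$. We shall prove that $Y$ is local. Lemma \ref{Lem=Local} then gives $\Omega=0$, as required.

\emph{Step 2: the neighbourhoods.} Let $z\in\Xr$ and $y\in X$ with $m=(y|z)<\infty$. Put $Z=\{z':(y|z')\le m\}$. Let $\Gamma_m\ni e$ be the finite set of products of distinct elements of $R_m$. Every $c_{m,h}$ lies in $\sum_{g\in\Gamma_m}\lambda_gC(X)$.

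Let $\Xi$ be the union of the classes $[gz]$ with $g\in\Gamma_m$ and $gz\in Z$. By Proposition \ref{Prop=Classes} it is finite, it does not contain $y$, and no point of $\Xi$ is related to a point outside $\Xi$. Choose clopen sets $F\ni y$ and $U\supseteq\Xi$ that are apart, with $N(\cdot)\cap R_m$ constant on $F$. Then choose a clopen set $D\supseteq\Xi$ that is apart from $X\setminus U$. Put
\[
E=\{z'\in Z:\ \Gamma_mz'\cap Z\subseteq D\}.
\]
This is a clopen neighbourhood of $z$ contained in $D$. If $h^{-1}\in F$ then $Z_m(h)=Z$, and Lemma \ref{Lem=Folding} gives
\begin{equation}\label{Eqn=OnE}
T_h1_E=\lambda_h1_Dc_{m,h}1_E.
\end{equation}

We show that $1_EY1_F=0$. Let $b_1,b_2\in\fA_0$. Define $v_k\in\CC_q[W]$ by $\hat v_k=1_Fb_1\hat x_k$, and put $\eta=1_Eb_2\Omega$. By Proposition \ref{Prop=Product} the sequence $v_k^*\eta$ is bounded. So we may define
\[
\phi(b)=\lim_{k\to\calU}\langle bv_k^*\eta,\Omega_k\rangle,\qquad b\in\fA_0.
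\]
We have $\phi(1)=\langle1_Eb_2\Omega,Y1_Fb_1\kappa\rangle$, so we must show that $\phi(1)=0$. By \eqref{Eqn=Omegak} there is a constant $C_1$ with
\begin{equation}\label{Eqn=FirstBound}
|\phi(b)|\le C_1\|b^*\Omega\|,\qquad b\in\fA_0.
\end{equation}

\emph{Step 3: a bound for $\phi$ in terms of $\calK$.} Let $n$ bound $(\cdot|\cdot)$ on $F\times U$ and on $D\times(X\setminus U)$. Partition $D$ into finitely many non-empty clopen sets $D_j$ on which $N(\cdot)\cap R_n$ is constant, and choose $w_j\in W\cap D_j$. Define linear maps $L_j$ from the finitely supported vectors of $\ell_2(W)$ to $\fA_0$ by
\[
L_j(\delta_{hw_j})=\lambda_h1_{D_j},\qquad h\in W.
\]
Write $v_k^*=\sum_ha_k(h)T_h$. Here $a_k(h)=0$ unless $h^{-1}\in F$, and $a_k(h)\to0$ for each $h$. By \eqref{Eqn=OnE},
\begin{equation}\label{Eqn=Expansion}
v_k^*\eta=\sum_{c,j}L_j(\xi_{k,c,j})c\eta,\qquad\text{where }\xi_{k,c,j}=\sum_{h:\,c_{m,h}=c}a_k(h)\delta_{hw_j}.
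\end{equation}
The index $c$ runs over the finite set $\{c_{m,h}:h\in W\}$. By construction of $\calK$, the vectors $\kappa_{c,j}=(\xi_{k,c,j})_k$ lie in $\calK$.

Fix $b\in\fA_0$. We claim that for almost all $h$ with $h^{-1}\in F$,
\begin{equation}\label{Eqn=Linear}
bL_j(\delta_{hw_j})=L_j(b\delta_{hw_j})\quad\text{and}\quad\operatorname{supp}(b\delta_{hw_j})\subseteq\Sigma_j:=\{h'w_j:h'^{-1}\notin U\}.
\end{equation}
It suffices to treat $b=f\lambda_g$, where $f$ is a polynomial in finitely many $\chi_r$. For $g'\in W$ we have $(h^{-1}|h^{-1}g')\ge|h|-|g'|$, so $h^{-1}g'\notin U$ as soon as $|h|>n+|g'|$. Thus for almost all $h$ the points $(gh)^{-1}$ and $(gh)^{-1}r$ lie outside $U$, for each of the finitely many $r$. This gives the statement on supports. The reflection $t=(gh)^{-1}r(gh)$ separates these two points, so $t\in N(w)$ for some $w\notin U$. Hence either $H_t\cap D=\emptyset$ or $t\in R_n$. In both cases $t$ does not cut $D_j$. So $f$ is constant on $ghD_j$, and
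\[
f\lambda_{gh}1_{D_j}=f(ghw_j)\lambda_{gh}1_{D_j}=L_j(f\lambda_g\delta_{hw_j}).
\]
This proves the claim.

If $h'^{-1}\notin U$ then $D_j\subseteq Z_n(h')$. So Lemma \ref{Lem=Summable}, applied to the element $1\in\fA_0$, gives a constant $C_2$, independent of $b$ and $k$, such that
\[
|\langle L_j(\xi)c\eta,\Omega_k\rangle|\le C_2\|\xi\|
\]
for all $\xi$ with finite support in $\Sigma_j$. Combine this with \eqref{Eqn=Expansion} and \eqref{Eqn=Linear}. The finitely many exceptional $h$ do not contribute to the limit, because $a_k(h)\to0$. We obtain
\begin{equation}\label{Eqn=SecondBound}
|\phi(b)|\le C_2\sum_{c,j}\|b\kappa_{c,j}\|,\qquad b\in\fA_0.
\end{equation}

\emph{Step 4: conclusion.} The representations $H$ and $\calK$ are disjoint. So by Kaplansky's theorem there are self-adjoint $b\in\fA_0$ for which $\|(1-b)\Omega\|$ and all $\|b\kappa_{c,j}\|$ are arbitrarily small. Write $\phi(1)=\phi(1-b)+\phi(b)$, and apply \eqref{Eqn=FirstBound} to the first term and \eqref{Eqn=SecondBound} to the second. This gives $\phi(1)=0$. Hence $Y$ is local.
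\end{proof}

\subsection{A fixed point for the normalizer}
We include the short proof of the following variant of the Ryll-Nardzewski theorem.

\begin{lemma}[See \cite{Nam}]\label{Lem=Fixed}
Let $K$ be a non-empty, convex, weak-$*$ compact and norm separable subset of a dual Banach space. Every group of affine weak-$*$ continuous isometries of $K$ has a fixed point.
\end{lemma}
\begin{proof}
Let $L\subseteq K$ be a minimal non-empty weak-$*$ closed invariant set and let $\epsilon>0$. Countably many closed $\epsilon$-balls cover $L$, and they are weak-$*$ closed. By Baire's theorem $L$ has a non-empty relatively weak-$*$ open subset of diameter at most $2\epsilon$. Its translates cover $L$ by minimality, and finitely many of them suffice. So $L$ is norm compact, and its isometry group is compact. Therefore $L$ carries an invariant probability measure, whose barycenter is a fixed point.
\end{proof}

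\begin{corollary}\label{Cor=Amenable}
Let $A\subseteq pMp$ be diffuse and amenable, with $A\not\prec_MM_J$ for every wide $J\subseteq S$. Then $\Nor(A)''$ is amenable.
\end{corollary}
\begin{proof}
By Proposition \ref{Prop=Singular} and Theorem \ref{Thm=Separable} the set $K(A)$ is norm separable. Lemmas \ref{Lem=KA} and \ref{Lem=Fixed} give an $\omega\in K(A)$ that is fixed by $\Nor(A)$. As $\omega$ is normal on $p\fA^{**}p$, it is central for $Q=\Nor(A)''$, and it equals $\tau$ on $Q$. So the formula $\tau(\Phi(b)x)=\omega(bx)$, $x\in Q$, defines a conditional expectation $\Phi:p\fA^{**}p\to Q$. The algebra $\fA^{**}$ is injective since $\fA$ is nuclear. Hence $Q$ is injective.
\end{proof}

\section{Application: normalizers and strong solidity}\label{Sect=Application}

It remains to treat subalgebras that intertwine into some $M_I$. We adapt the argument of \cite[Theorem 1.1]{IPP} to Hecke algebras and then prove the main theorems.

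\begin{lemma}\label{Lem=Control}
Let $A\subseteq pMp$ be diffuse, and let $I\subseteq S$ be minimal with $A\prec_MM_I$. Then $I$ is non-empty and essential, and $\Nor(A)''\prec_MM_{I\cup I^\perp}$.
\end{lemma}
\begin{proof}
We have $I\ne\emptyset$ because $A$ is diffuse. A spherical component of $I$ would contribute a finite dimensional tensor factor to $M_I$, which can be removed by the criterion \eqref{Eqn=Popa}. So $I$ is essential. Put $J=I\cup I^\perp$.

We first prove a mixing property. Let $(x_k)$ be a bounded sequence in $M_I$ with
\begin{equation}\label{Eqn=Escape}
\|\mathbb E_{I'}(ax_kb)\|_2\to0,\qquad a,b\in M_I,\quad I'\subsetneq I.
\end{equation}
We claim that $\|\mathbb E_I(y^*x_ky')\|_2\to0$ for all $y,y'\in\ker\mathbb E_J$. By approximation in $\|\cdot\|_2$ we may take $y$ and $y'$ to be basis elements. By (C7) and the $M_I$-bimodularity of $\mathbb E_I$, we may even take $y=T_w$ and $y'=T_{w'}$, where $w,w'\notin W_J$ are shortest in their double cosets under $W_I$. By (C5) the set $I'=I\cap wIw^{-1}$ is a proper subset of $I$. For $g,g'\in W_I$,
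\[
\tau(T_{g'}^*T_w^*T_gT_{w'})=\langle\delta_{gw'},\delta_{wg'}\rangle.
\]
This vanishes unless $w=w'$ and $g=wg'w^{-1}\in W_{I'}$. Hence $\|\mathbb E_I(T_w^*x_kT_{w'})\|_2\le\|\mathbb E_{I'}(x_k)\|_2$, which proves the claim.

Let $\theta:A\to fM_n(M_I)f$ and $v$ witness $A\prec_MM_I$. We apply conditional expectations entrywise. The element $d=\mathbb E_I(v^*v)$ commutes with $\theta(A)$, so we may assume that its support is $f$. By minimality of $I$ there are unitaries $u_k\in A$ that satisfy \eqref{Eqn=Popa} for all $M_{I'}$ with $I'\subsetneq I$. We have $\theta(u_k)d=\mathbb E_I(v^*u_kv)$, and $dM_n(M_I)$ is $\|\cdot\|_2$-dense in $fM_n(M_I)$. So the entries of $\theta(u_k)$ satisfy \eqref{Eqn=Escape}.

Let $u\in\Nor(A)$ and put $y=v^*uv-\mathbb E_J(v^*uv)$. Then $y\theta(a)=\theta(uau^*)y$ for $a\in A$. By the claim,
\[
\|\mathbb E_I(yy^*)\|_2=\|\mathbb E_I(y\theta(u_k)y^*)\|_2\to0.
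\]
So $y=0$, and $v^*Qv\subseteq M_n(M_J)$ for $Q=\Nor(A)''$. Since $vv^*\in A'\cap pMp\subseteq Q$, this shows that $Q\prec_MM_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Dichotomy}]
Suppose that $Q$ is not amenable. Choose a non-zero central projection $p_0\in Q$ such that $Qp_0$ has no amenable direct summand. The algebra $A_0=Ap_0\subseteq p_0Mp_0$ is diffuse and amenable. The algebra $Q_0=\Nor(A_0)''$ contains $Qp_0$, so it has no amenable direct summand either.

By Corollary \ref{Cor=Amenable} we have $A_0\prec_MM_{J_0}$ for some wide $J_0$. Choose $I\subseteq J_0$ minimal with $A_0\prec_MM_I$, and put $J=I\cup I^\perp$. Lemma \ref{Lem=Control} gives $Q_0\prec_MM_J$. Hence $Q\prec_MM_J$, and $M_J$ is not amenable. By Theorem \ref{Thm=CKL}, $J$ has a component $J_2$ that is neither spherical nor affine. Put $J_1=J\setminus J_2$.

Suppose that $J_1$ is spherical. As $I$ is a non-empty union of non-spherical components of $J$, we get $I=J_2$ and $I^\perp=J_1$. Then $I$ lies in one component of $J_0$. This component is not affine, because $W_I$ is non-amenable. The other components of $J_0$ lie in $I^\perp$, so they are spherical. This contradicts that $J_0$ is wide. So $W_{J_1}$ is infinite.
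\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Main}]
Theorem \ref{Thm=Dichotomy} gives (3)$\Rightarrow$(1).

For (1)$\Rightarrow$(3), suppose that sets $J_1,J_2$ as in (3) exist. Passing to components, we may assume that both are irreducible. We claim that $M_{J_1}$ is not atomic. If $J_1$ is not affine, this follows from Theorem \ref{Thm=CKL}. If $J_1$ is affine, then its Hecke algebra has only finitely many irreducible discrete series representations, that is, irreducible subrepresentations of $\ell_2(W_{J_1})$ up to equivalence, and they are finite dimensional \cite{Opdam}, \cite[Section 2]{OS}. So the atomic part of $M_{J_1}$ is finite dimensional, whereas $M_{J_1}$ is not.

Thus there are a non-zero projection $p\in M_{J_1}$ and a diffuse abelian subalgebra $A\subseteq pM_{J_1}p$. It commutes with $pM_{J_2}\cong M_{J_2}$, which is non-amenable by Theorem \ref{Thm=CKL}. So $pMp$ is not strongly solid.

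The implication (2)$\Rightarrow$(3) holds because an infinite Coxeter group contains $\ZZ$ and a non-amenable one contains $\FF_2$. Finally assume (3). By (3)$\Rightarrow$(1) for $q=1$, the algebra $\mathcal L(W)$ is strongly solid, and this excludes a subgroup $\ZZ\times\FF_2$.
\end{proof}

\begin{remark}\label{Rmk=Corners}
A finite von Neumann algebra with a minimal projection has no unital diffuse subalgebra, so it is strongly solid for a trivial reason. If $M$ is diffuse and strongly solid, then so are its corners, since a subalgebra of $pMp$ can be completed by a diffuse abelian subalgebra of $(1-p)M(1-p)$. So condition (1) of Theorem \ref{Thm=Main} says exactly that the diffuse summand of $\calN_q(W)$ is strongly solid.
\end{remark}

\begin{remark}
Let $W$ be right-angled and suppose that condition (3) fails. Then $J_1$ and $J_2$ each contain two non-commuting generators, and all four lie in the set \eqref{Eqn=BCW}. So Theorem \ref{Thm=Main} contains the strong solidity statement of \cite[Theorem 1.6]{BCW}.
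\end{remark}

\section{Open problems}\label{Sect=Problems}

Our method gives no information on the approximation properties asked about in \cite[Section 9]{BCW}. It also leaves the following two questions. In both we assume that $W$ does not contain $\ZZ\times\FF_2$ and that $A\subseteq p\calN_q(W)p$ is diffuse and amenable.

\begin{problem}
Does the quasi-normalizer of $A$ generate an amenable algebra? It does not act on $K(A)$ by isometries, so Lemma \ref{Lem=Fixed} does not apply.
\end{problem}

\begin{problem}
Is $A$ contained in a unique maximal amenable subalgebra of $p\calN_q(W)p$? This is the analogue for Hecke algebras of the Peterson--Thom conjecture for free group factors.
\end{problem}

\end{document}
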